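\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\T}[1]{\mathcal{T}_{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\ddp}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ext}{\mathit{Ext}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{A short proof of the CLT for the\\ Ornstein--Uhlenbeck branching particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

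\begin{abstract}
Adamczak and Mi\l o\'s proved a central limit theorem for Ornstein--Uhlenbeck particles in $\Rd$ with supercritical binary branching. It takes three forms, for small, critical and large branching rate. We give a short, self-contained proof of all three, for all test functions of polynomial growth and jointly with the fluctuations of the number of particles. The main step shows that the asymptotics of the first two moments already force the Gaussian limit. It applies Taylor's formula to the finitely many subsystems present at a fixed time, and covers the small and the critical rate together.

\medskip\noindent
MSC: primary 60F05, 60J80.\\
Keywords: branching particle system, Ornstein--Uhlenbeck process, central limit theorem.
\end{abstract}

\section{Introduction}

Let a particle start at $x\in\Rd$ and follow the Ornstein--Uhlenbeck process with generator
\[
L=\tfrac12\sigma^2\Delta-\mu\,x\circ\nabla,\qquad \sigma,\mu>0,
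\]
where $\circ$ is the scalar product. Its lifetime is exponential with parameter $\lambda>0$. When it dies, it leaves two offspring at its position with probability $p\in(\frac12,1]$, and none otherwise. The offspring obey the same rules, independently. We write $X_t$ for the point measure of the particles alive at time $t$ and call $\{X_t\}_{t\ge0}$ the OU branching system. The number of particles $|X_t|$ has mean $e^{\lambda_pt}$, where
\[
\lambda_p:=(2p-1)\lambda .
\]

If the system survives, $X_t/|X_t|$ approaches the invariant measure $\varphi$ of the motion; see \cite{EHK,AM}. Adamczak and Mi\l o\'s \cite{AM} determined the size and the limit of the error $\ddp{X_t}{f}-|X_t|\ddp{f}{\varphi}$. There are three cases.
\begin{description}
\item[Small branching rate: $\lambda_p<2\mu$.] Divided by $|X_t|^{1/2}$, the error is asymptotically Gaussian (Theorem~\ref{thm:small}).
\item[Critical branching rate: $\lambda_p=2\mu$.] The same holds after division by $(t|X_t|)^{1/2}$, with a different variance (Theorem~\ref{thm:critical}).
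\item[Large branching rate: $\lambda_p>2\mu$.] Divided by $e^{(\lambda_p-\mu)t}$, the error converges in probability to a linear function of a martingale limit (Theorem~\ref{thm:large}).
\end{description}
In each case the convergence is joint with that of $e^{-\lambda_pt}|X_t|$ and of its fluctuations. The purpose of this paper is to prove these results by a simpler argument.

For finitely many types the trichotomy goes back to Kesten and Stigum \cite{KS} and Athreya \cite{At}, and Janson \cite{Ja} derived it from a functional CLT for martingales. The proof in \cite{AM} conditions on the system at a time proportional to $t$, couples each subsystem with one started at the origin, and verifies Lindeberg's condition with fourth moments. The coupling calls for smoothing of $f$ and for a bound on the range of the system. Ren, Song and Zhang \cite{RSZ} treat a general class of branching Markov processes with second moments only. They use eigenfunction expansions and the Lindeberg--Feller theorem, with different arguments for the two Gaussian cases. Marks and Mi\l o\'s \cite{MM} handle heavy-tailed branching by a decomposition into martingale increments over unit intervals, and point out that their method also shortens the proofs of \cite{AM}. For non-local branching, Cloez and Zalduendo \cite{CZ} obtain the two Gaussian cases from fourth moments and Stein's method, and Dean and Horton \cite{DH} prove functional limit theorems. These later papers cover models that ours does not.

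Our proof rests on two observations. First, expanding a cube along the family tree bounds the third absolute moment of $\ddp{X_t}{f}$ in terms of the second. Second, it is enough to condition on the system at a \emph{fixed} time $r$. There are then finitely many subsystems, and as $t\to\infty$ the first two moments of each forget its starting point. The subsystems number about $e^{\lambda_pr}$, and each contributes a term of size $e^{-\lambda_pr/2}$ to the normalised error. Their Taylor remainders therefore add up to order $e^{-\lambda_pr/2}$, and we let $r\to\infty$. This is Proposition~\ref{prop:key}. After it, each of the three theorems is a few lines of calculation with the second moment. The idea is related to the contraction method; Remark~\ref{rem:credit} gives the sources of this and the other ingredients.

Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:results} states the theorems. They are proved in Section~\ref{sec:proofs}, apart from a classical fact about $|X_t|$, whose proof is in the Appendix.

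\section{Definitions and notation}\label{sec:notation}

\subsection{Notation}
The positions of the particles at time $t$ are $X_t(1),\dots,X_t(|X_t|)$, and $\ddp{X_t}{f}:=\sum_jf(X_t(j))$. The history of the system up to time $t$ is $\F_t$. The subscript in $\Prob_x$ and $\E_x$ is the starting point. Convergence in law is written $\to^d$, and $0/0:=0$.

The Ornstein--Uhlenbeck semigroup is $\T{t}$. Its invariant law is centred Gaussian with covariance $\frac{\sigma^2}{2\mu}I$ and density
\[
\varphi(x):=\Big(\frac{\mu}{\pi\sigma^2}\Big)^{d/2}\exp\Big(-\frac{\mu}{\sigma^2}\|x\|^2\Big).
\]
We put $\ddp{f}{\varphi}:=\int f\varphi$. Let $\Pol$ be the space of real Borel functions on $\Rd$ of at most polynomial growth. (In \cite{AM} they are also assumed continuous.) Derivatives of $f\in\Pol$ are distributional, so $\ddp{\grad f}{\varphi}:=-\int f\grad\varphi\in\Rd$. We set
\[
\tilde f:=f-\ddp{f}{\varphi},\qquad \ell_f(x):=\ddp{\grad f}{\varphi}\circ x .
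\]

The letter $R$ stands for a function of the form $C(1+\|x\|)^n$. The constants $C,n$ may change from one occurrence to the next. They may depend on the model, the test function and other fixed parameters, but \emph{never on a time variable}.

\paragraph{Basic facts on the Galton--Watson process}
The process $|X_t|$ is a linear birth and death process. It has finitely many jumps in bounded time, and $\E|X_t|=e^{\lambda_pt}$ \cite[Chapter III]{AN}. Hence $V_t:=e^{-\lambda_pt}|X_t|$ is a nonnegative martingale, with an almost sure limit $V_\infty$. Let $\Ext$ be the event of extinction, and let $W$ have the law of $V_\infty$ given $\Ext^c$.

\begin{fact}\label{fact:GW}
We have $\E V_\infty=1$, $\var V_\infty=1/(2p-1)$, and $\{V_\infty=0\}=\Ext$ almost surely.
\end{fact}

In particular $\Prob(\Ext^c)>0$, and $|X_t|\to\infty$ on $\Ext^c$. The fluctuations of the number of particles are measured by
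\[
D_t:=\frac{|X_t|-e^{\lambda_pt}V_\infty}{\sqrt{|X_t|}} .
\]

\section{Results}\label{sec:results}

The three theorems below make up the central limit theorem of \cite{AM}. The system starts from an arbitrary $x\in\Rd$, and limits are taken as $t\to\infty$.

\subsection{Small branching rate: $\lambda_p<2\mu$}
In this case the limiting variance is
\begin{equation}\label{eq:varsmall}
\sigma_f^2:=\ddp{\tilde f^2}{\varphi}+2\lambda p\int_0^\infty e^{\lambda_ps}\ddp{(\T{s}\tilde f)^2}{\varphi}\dd s .
\end{equation}

\begin{theorem}\label{thm:small}
If $\lambda_p<2\mu$ and $f\in\Pol$, then $\sigma_f^2<\infty$ and, conditionally on $\Ext^c$,
\[
\Big(V_t,\;D_t,\;\frac{\ddp{X_t}{f}-|X_t|\ddp{f}{\varphi}}{\sqrt{|X_t|}}\Big)\to^d(W,G_1,G_2).
\]
Here $W$, $G_1\sim\mathcal N(0,1/(2p-1))$ and $G_2\sim\mathcal N(0,\sigma_f^2)$ are independent.
\end{theorem}

\subsection{Critical branching rate: $\lambda_p=2\mu$}
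Now the limiting variance is the finite number
\begin{equation}\label{eq:varcritical}
\sigma_f^2:=\frac{\lambda p\sigma^2}{\mu}\,\|\ddp{\grad f}{\varphi}\|^2=2\lambda p\,\ddp{\ell_f^2}{\varphi}.
\end{equation}

\begin{theorem}\label{thm:critical}
If $\lambda_p=2\mu$ and $f\in\Pol$, then, conditionally on $\Ext^c$,
\[
\Big(V_t,\;D_t,\;\frac{\ddp{X_t}{f}-|X_t|\ddp{f}{\varphi}}{\sqrt{t|X_t|}}\Big)\to^d(W,G_1,G_2).
\]
Here $W$, $G_1\sim\mathcal N(0,1/(2p-1))$ and $G_2\sim\mathcal N(0,\sigma_f^2)$ are independent.
\end{theorem}

\subsection{Large branching rate: $\lambda_p>2\mu$}
The limit is described by the $\Rd$-valued process $H_t:=e^{-(\lambda_p-\mu)t}\sum_jX_t(j)$.

\begin{fact}\label{fact:H}
If $\lambda_p>2\mu$, then $H_t$ is a martingale bounded in $L^2$. It therefore converges almost surely and in $L^2$ to a limit $H_\infty$.
\end{fact}

Let $(W,J)$ have the law of $(V_\infty,H_\infty)$ given $\Ext^c$.

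\begin{theorem}\label{thm:large}
If $\lambda_p>2\mu$ and $f\in\Pol$, then, conditionally on $\Ext^c$,
\begin{equation}\label{eq:largelaw}
\Big(V_t,\;D_t,\;\frac{\ddp{X_t}{f}-|X_t|\ddp{f}{\varphi}}{e^{(\lambda_p-\mu)t}}\Big)\to^d\big(W,G_1,\ddp{\grad f}{\varphi}\circ J\big),
\end{equation}
where $G_1\sim\mathcal N(0,1/(2p-1))$ is independent of $(W,J)$. In addition,
\begin{equation}\label{eq:largeprob}
\Big(V_t,\;\frac{\ddp{X_t}{f}-|X_t|\ddp{f}{\varphi}}{e^{(\lambda_p-\mu)t}}\Big)\to\big(V_\infty,\ddp{\grad f}{\varphi}\circ H_\infty\big)\quad\text{in probability.}
\end{equation}
\end{theorem}

The statement in the arXiv version of \cite{AM} has $\lambda-\mu$ in the exponent. This is a misprint for $\lambda_p-\mu$, which is used in the introduction and the proof there.

\subsubsection*{General remarks}

\begin{rem}\label{rem:compare}
The saving comes from the order of the limits. If one conditions at a time that grows with $t$, the number of subsystems grows too. Their starting points must then be controlled, by a coupling in \cite{AM} and by limit theorems for the conditional means and variances in \cite{RSZ}. The method of \cite{MM} instead needs the joint behaviour of many increments, together with bounds on the size and the range of the population. At a fixed time $r$, pointwise limits of two moments suffice, and the limiting conditional variance is exactly $\sigma_f^2V_r$. The factor $\sqrt t$ of the critical case costs nothing, since $(t-r)/t\to1$. We use no spatial law of large numbers, no Hermite expansion, and no CLT for arrays or martingales. The only CLT we quote is the one for i.i.d.\ variables, and only for $D_t$.
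\end{rem}

\begin{rem}\label{rem:credit}
That a recursive structure, the asymptotics of two moments and a third-order estimate give a normal limit is the principle of the contraction method with the Zolotarev metric $\zeta_3$ \cite{RR,NR}. Knape and Neininger \cite{KN} applied it to P\'olya urns, which show the same trichotomy. Proposition~\ref{prop:key} carries this principle over to the present system, with no metric or fixed-point equation. Our contribution is this proposition and its derivation from \eqref{eq:m3}.

The other ingredients are known, and we prove them for completeness. The estimate in Lemma~\ref{lem:OU} appears in \cite{AM}, with a different proof. Formula \eqref{eq:m2} is the classical many-to-two formula; see \cite{HR}. Lemma~\ref{lem:mass} is a form of Heyde's theorem \cite{He}, proved by the same conditioning as in \cite{AM}. The $L^2$ argument for the large branching rate is essentially that of \cite{RSZ}.
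\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{Ornstein--Uhlenbeck process}
Started at $x$, the process has at time $t$ the law of $qx+\sqrt{1-q^2}\,\xi$, where $q=e^{-\mu t}$ and $\xi\sim\varphi$. Hence $\T{t}\ell=e^{-\mu t}\ell$ for linear $\ell$, and
\begin{equation}\label{eq:poly}
\sup_{t\ge0}\T{t}|g|\le R\qquad\text{for each }g\in\Pol .
\end{equation}

\begin{lemma}\label{lem:OU}
For $f\in\Pol$ and all $t\ge0$,
\begin{equation}\label{eq:OU}
|\T{t}\tilde f-e^{-\mu t}\ell_f|\le e^{-2\mu t}R,\qquad\text{and hence}\qquad|\T{t}\tilde f|=|\T{t}f-\ddp{f}{\varphi}|\le e^{-\mu t}R .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:poly} we may assume $q=e^{-\mu t}\le\frac12$. We have $\T{t}f(x)=\int f(y)k_q(x,y)\dd y$, where
\[
k_q(x,y):=(1-q^2)^{-d/2}\,\varphi\Big(\frac{y-qx}{\sqrt{1-q^2}}\Big).
\]
For $q\in[0,\frac12]$ the first two $q$-derivatives of $\log k_q$ are quadratic polynomials in $(x,y)$ with bounded coefficients. So $|\partial_q^2k_q|\le C(1+\|x\|)^4(1+\|y\|)^4k_q$, and \eqref{eq:poly} gives $\int|f(y)\,\partial_q^2k_q(x,y)|\dd y\le R(x)$ uniformly in such $q$. It remains to integrate Taylor's formula
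\[
k_q(x,y)=\varphi(y)-q\,x\circ\grad\varphi(y)+\int_0^q(q-u)\,\partial_u^2k_u(x,y)\dd u
\]
against $f(y)\dd y$.
\end{proof}

\subsection{Moments}
Given the family tree and the lifetimes, the ancestral path of each particle is an Ornstein--Uhlenbeck process. Therefore
\begin{equation}\label{eq:m1}
\E_x\ddp{X_t}{g}=e^{\lambda_pt}\T{t}g(x),\qquad g\in\Pol .
\end{equation}

\begin{lemma}\label{lem:moments}
Let $g\in\Pol$ and $m_k(t,x):=\E_x|\ddp{X_t}{g}|^k$. Then
\begin{align}
e^{-\lambda_pt}m_2(t,\cdot)&=\T{t}(g^2)+2\lambda p\int_0^te^{\lambda_ps}\,\T{t-s}\big[(\T{s}g)^2\big]\dd s,\label{eq:m2}\\
e^{-\lambda_pt}m_3(t,\cdot)&\le\T{t}(|g|^3)+6\lambda p\int_0^te^{-\lambda_ps}\,\T{t-s}\big[m_2(s,\cdot)^{3/2}\big]\dd s.\label{eq:m3}
\end{align}
\end{lemma}

\begin{proof}
Call a death with two offspring a split. For a split $u$ before time $t$, let $A_u$ and $B_u$ be the contributions to $\ddp{X_t}{g}$ of the two subsystems born at $u$. Apply
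\[
(A+B)^2=A^2+B^2+2AB,\qquad|A+B|^3\le|A|^3+|B|^3+3A^2|B|+3|A|B^2
\]
at the first split, then within each of the two subtrees, and so on. The tree up to time $t$ is finite, so we arrive at
\begin{equation}\label{eq:tree}
\begin{split}
\ddp{X_t}{g}^2&=\ddp{X_t}{g^2}+2\sum_uA_uB_u,\\
|\ddp{X_t}{g}|^3&\le\ddp{X_t}{|g|^3}+3\sum_u\big(A_u^2|B_u|+|A_u|B_u^2\big).
\end{split}
\end{equation}
Let $\tau_u$ and $y_u$ be the time and the place of $u$. Each particle splits at rate $\lambda p$, so by \eqref{eq:m1}, for Borel $h\ge0$,
\[
\E_x\sum_uh(t-\tau_u,y_u)=\lambda p\int_0^te^{\lambda_p(t-s)}\,\T{t-s}[h(s,\cdot)](x)\dd s .
\]
Given that $u$ occurs at time $t-s$ and place $y$, the variables $A_u,B_u$ are independent copies of $\ddp{X_s}{g}$ under $\Prob_y$. So $A_uB_u$ has conditional mean $(e^{\lambda_ps}\T{s}g(y))^2$. Both $A_u^2|B_u|$ and $|A_u|B_u^2$ have conditional mean $m_2(s,y)m_1(s,y)\le m_2(s,y)^{3/2}$.

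Now take expectations in \eqref{eq:tree}. Tonelli's theorem gives \eqref{eq:m3}, and also \eqref{eq:m2} with $|g|$ in place of $g$. The latter expression is finite by \eqref{eq:poly}, so Fubini's theorem gives \eqref{eq:m2} for $g$.
\end{proof}

\subsection{Weak convergence facts}
The next proposition is the main step.

\begin{proposition}\label{prop:key}
Let $g\in\Pol$ and $\kappa\in\{0,1\}$. Put $a_t:=(1+t)^{\kappa/2}e^{\lambda_pt/2}$ and $Y_t:=\ddp{X_t}{g}/a_t$. Suppose that for some constant $v\ge0$ and all $y\in\Rd$,
\begin{equation}\label{eq:hyp}
\E_yY_t\to0,\qquad\E_yY_t^2\to v,\qquad\sup_{t\ge0}\E_yY_t^2\le R(y).
\end{equation}
Then, for any starting point $x$ and conditionally on $\Ext^c$,
\[
\Big(V_t,\;\frac{\ddp{X_t}{g}}{\sqrt{(1+t)^\kappa|X_t|}}\Big)\to^d(W,G),
\]
where $G\sim\mathcal N(0,v)$ is independent of $W$.
\end{proposition}

\begin{proof}
\emph{The third moment.} For $s\le t$ we have $m_2(s,\cdot)\le(1+t)^\kappa e^{\lambda_ps}R$. By \eqref{eq:m3} and \eqref{eq:poly},
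\[
m_3(t,\cdot)\le e^{\lambda_pt}\Big(1+(1+t)^{3\kappa/2}\int_0^te^{\lambda_ps/2}\dd s\Big)R\le a_t^3R .
\]
Thus $\sup_t\E_y|Y_t|^3\le R(y)$.

\emph{Conditioning at a fixed time.} Fix $\theta\in\mathbb R$ and $r>0$. Put $c:=\theta^2v/2$ and $\varepsilon:=e^{-\lambda_pr}$. For $t\ge r$ let
\[
\chi_t(y):=\E_y\exp\Big(i\theta\,\frac{a_{t-r}}{a_t}\,Y_{t-r}\Big).
\]
As $t\to\infty$ we have $a_{t-r}/a_t\to\varepsilon^{1/2}$, for either value of $\kappa$. We combine \eqref{eq:hyp} and the third moment bound with the inequalities $|e^{iz}-1-iz+z^2/2|\le|z|^3$ for real $z$ and $|e^{-c\varepsilon}-1+c\varepsilon|\le c^2\varepsilon^2$. This gives
\begin{equation}\label{eq:taylor}
\limsup_{t\to\infty}|\chi_t(y)-e^{-c\varepsilon}|\le\varepsilon^{3/2}R(y),
\end{equation}
where $R$ does not depend on $r$. By the branching property and the definition of $V_r$,
\[
\Delta_t:=\E_x\big(e^{i\theta Y_t}\mid\F_r\big)-e^{-cV_r}=\prod_{j=1}^{|X_r|}\chi_t(X_r(j))-\prod_{j=1}^{|X_r|}e^{-c\varepsilon}.
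\]
All factors have modulus at most $1$, so $|\Delta_t|\le\sum_j|\chi_t(X_r(j))-e^{-c\varepsilon}|$. The sum is finite, so \eqref{eq:taylor} yields $\limsup_t|\Delta_t|\le\varepsilon^{3/2}\ddp{X_r}{R}$. Since $|\Delta_t|\le2$, Fatou's lemma, \eqref{eq:m1} and \eqref{eq:poly} give
\begin{equation}\label{eq:core}
\limsup_{t\to\infty}\E_x|\Delta_t|\le\varepsilon^{3/2}e^{\lambda_pr}R(x)=e^{-\lambda_pr/2}R(x).
\end{equation}

\emph{The limit in $r$.} Fix $\eta\in\mathbb R$. The variable $Z_r:=e^{i\eta V_r}1_{\{|X_r|>0\}}$ is $\F_r$-measurable and tends almost surely to $Z:=e^{i\eta V_\infty}1_{\Ext^c}$. By \eqref{eq:core},
\begin{multline*}
\limsup_{t\to\infty}\big|\E_xZe^{i\theta Y_t}-\E_xZe^{-cV_\infty}\big|\\
\le\E_x|Z-Z_r|+e^{-\lambda_pr/2}R(x)+\E_x\big|Z_re^{-cV_r}-Ze^{-cV_\infty}\big| .
\end{multline*}
The right side tends to $0$ as $r\to\infty$, so the left side is $0$. As $\eta$ and $\theta$ are arbitrary, $(V_\infty,Y_t)\to^d(W,\sqrt W\,G)$ conditionally on $\Ext^c$. On this event $V_t\to V_\infty>0$, and therefore $(V_t,Y_t/\sqrt{V_t})\to^d(W,G)$. This is the claim.
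\end{proof}

The coordinate $D_t$ is added in the same way in all three cases.

\begin{lemma}\label{lem:mass}
Let $U_t$ be $\F_t$-measurable random vectors with $U_t\to^dU$ conditionally on $\Ext^c$. Then $(U_t,D_t)\to^d(U,G_1)$ conditionally on $\Ext^c$, where $G_1\sim\mathcal N(0,1/(2p-1))$ is independent of $U$.
\end{lemma}

\begin{proof}
Grouping the later population by ancestors at time $t$ gives $e^{\lambda_pt}V_\infty=\sum_{j=1}^{|X_t|}V^j_\infty$. Given $\F_t$, the $V_\infty^j$ are independent copies of $V_\infty$. Hence $\E_x(e^{i\theta D_t}\mid\F_t)=h_{|X_t|}(\theta)$ on $\{|X_t|>0\}$, where $h_n$ is the characteristic function of $n^{-1/2}$ times a sum of $n$ independent copies of $1-V_\infty$. By Fact~\ref{fact:GW} and the classical CLT, $h_n(\theta)\to\E e^{i\theta G_1}$. The events $\{|X_t|>0\}$ decrease to $\Ext^c$, on which $|X_t|\to\infty$. So for every vector $\eta$,
\begin{align*}
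\E_x\big(e^{i\eta\circ U_t+i\theta D_t}1_{\Ext^c}\big)
&=\E_x\big(e^{i\eta\circ U_t}h_{|X_t|}(\theta)1_{\{|X_t|>0\}}\big)+o(1)\\
&=\E e^{i\theta G_1}\;\E_x\big(e^{i\eta\circ U_t}1_{\Ext^c}\big)+o(1).\qedhere
\end{align*}
\end{proof}

\subsection{CLT for small branching rate}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We check \eqref{eq:hyp} for $g=\tilde f$ and $\kappa=0$. By \eqref{eq:m1} and \eqref{eq:OU}, $|\E_yY_t|\le e^{(\lambda_p/2-\mu)t}R(y)\to0$. The second moment $\E_yY_t^2$ is the right side of \eqref{eq:m2}. Its first term is at most $R$ and tends to $\ddp{\tilde f^2}{\varphi}$. By \eqref{eq:OU} and \eqref{eq:poly} the integrand is at most $e^{(\lambda_p-2\mu)s}R$, which is integrable over $s\in[0,\infty)$. For fixed $s$ it tends to $e^{\lambda_ps}\ddp{(\T{s}\tilde f)^2}{\varphi}$. By dominated convergence, \eqref{eq:varsmall} is finite and \eqref{eq:hyp} holds with $v=\sigma_f^2$. Now apply Proposition~\ref{prop:key} and Lemma~\ref{lem:mass}.
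\end{proof}

\subsection{CLT for critical branching rate}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
We check \eqref{eq:hyp} for $g=\tilde f$ and $\kappa=1$. This time $|\E_yY_t|\le(1+t)^{-1/2}R(y)\to0$. Since $\lambda_p=2\mu$, Lemma~\ref{lem:OU} applied to $f$ and to $\ell_f^2$ gives
\[
\big|e^{\lambda_ps}(\T{s}\tilde f)^2-\ell_f^2\big|\le e^{-\mu s}R,\qquad
\big|\T{t-s}(\ell_f^2)-\ddp{\ell_f^2}{\varphi}\big|\le e^{-\mu(t-s)}R .
\]
So the integrand in \eqref{eq:m2} differs from $\ddp{\ell_f^2}{\varphi}$ by at most $(e^{-\mu s}+e^{-\mu(t-s)})R$. In view of \eqref{eq:varcritical},
\[
\big|(1+t)\,\E_yY_t^2-\sigma_f^2\,t\big|\le R(y).
\]
Thus \eqref{eq:hyp} holds with $v=\sigma_f^2$. Apply Proposition~\ref{prop:key} and Lemma~\ref{lem:mass}, and note that $(1+t)/t\to1$.
\end{proof}

\subsection{CLT for large branching rate}

\begin{proof}[Proof of Fact~\ref{fact:H} and Theorem~\ref{thm:large}]
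If $g\in\Pol$ satisfies $|\T{s}g|\le e^{-\gamma s}R$ for all $s\ge0$, then \eqref{eq:m2} and \eqref{eq:poly} give
\begin{equation}\label{eq:L2}
\E_x\big(e^{-(\lambda_p-\mu)t}\ddp{X_t}{g}\big)^2\le e^{-(\lambda_p-2\mu)t}\Big(1+\int_0^te^{(\lambda_p-2\gamma)s}\dd s\Big)R(x).
\end{equation}
As $\lambda_p>2\mu$, the right side is bounded if $\gamma=\mu$ and tends to $0$ if $\gamma=2\mu$.

Let $g$ be a coordinate function. Then $\T{s}g=e^{-\mu s}g$, so the branching property and \eqref{eq:m1} give $\E_x(\ddp{X_{t+s}}{g}\mid\F_t)=e^{(\lambda_p-\mu)s}\ddp{X_t}{g}$. Hence $H_t$ is a martingale. It is bounded in $L^2$ by \eqref{eq:L2} with $\gamma=\mu$. This proves Fact~\ref{fact:H}.

Next let $g=\tilde f-\ell_f$. By \eqref{eq:OU} we may take $\gamma=2\mu$ in \eqref{eq:L2}, so
\[
e^{-(\lambda_p-\mu)t}\ddp{X_t}{\tilde f}-\ddp{\grad f}{\varphi}\circ H_t\to0\quad\text{in }L^2 .
\]
This proves \eqref{eq:largeprob}. Convergence in probability is preserved by conditioning on $\Ext^c$, so Lemma~\ref{lem:mass} gives \eqref{eq:largelaw}.
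\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Fact~\ref{fact:GW}]
Formula \eqref{eq:m2}, whose proof did not use this fact, gives for $g=1$
\[
\E V_t^2=e^{-\lambda_pt}+\frac{2p}{2p-1}\big(1-e^{-\lambda_pt}\big).
\]
So the martingale $V_t$ converges in $L^2$, with $\E V_\infty=1$ and $\var V_\infty=\frac{2p}{2p-1}-1=\frac1{2p-1}$. Clearly $\Ext\subset\{V_\infty=0\}$, and the larger event has probability less than $1$. Each of the two events occurs exactly when it occurs for every subsystem born at the first death. So both probabilities solve $s=ps^2+1-p$. This equation has only one root in $[0,1)$, and hence the two events agree almost surely.
\end{proof}

\end{document}
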